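\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{{\mathbb F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}
\newcommand{\qand}{\quad \text{and} \quad}

\title[Groups of class $2$ with cyclic center: a short proof]{A short solution of the Modular Isomorphism Problem for groups of class $2$ with cyclic center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that a finite $p$-group of nilpotency class $2$ with cyclic center is determined by its group algebra over any field of characteristic $p$. The theorem is due to Garc\'ia-Lucas and Margolis, with the last case for $p=2$ settled by Kao and Sun. The proof given here does without Leong's classification, computations with the Jennings series, the reduction to finite fields and the counting of rational points.
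\end{abstract}

\maketitle

\section{Introduction and main result}

Let $F$ be a field of prime characteristic $p$ and $G$ a finite $p$-group. The modular isomorphism problem, which goes back at least to Brauer \cite{Bra63}, is the question whether $G$ can be recovered from the $F$-algebra $FG$. This is possible for abelian groups \cite{Des56}, whereas there are counterexamples of nilpotency class $3$ for $p=2$ \cite{GLMdR22}. Accounts of the subject can be found in \cite{San85, Mar22}, and \cite{MS25} describes what is known over arbitrary fields.

The groups of class $2$ with cyclic center were studied by Garc\'ia-Lucas and Margolis \cite{GLM24}. They obtained a positive answer for odd $p$. For $p=2$ they obtained it when $X^2+X+1$ is irreducible over $F$, and also when $G/\ZZ(G)$ has at most two cyclic direct factors of maximal order. In the remaining case they left at most one other candidate for a group basis of $FG$, and reduced its exclusion to a question on the common zeros of a quadric and a cubic. Kao and Sun \cite{KS26} recently counted these zeros over finite fields by means of character sums. Together with a reduction to finite fields \cite{GLdR24}, the two papers give the following theorem, which contains Theorems 1.1, 1.2 and 1.3 of \cite{GLM24}. Our purpose is to prove it in a simpler way.

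\begin{theorem}\label{th:Main}
Let $p$ be any prime and $F$ any field of characteristic $p$. Suppose that the finite $p$-group $G$ has nilpotency class $2$ and cyclic center. Then every group $H$ with $FG\cong FH$ as $F$-algebras is isomorphic to $G$.
\end{theorem}

The proof has three steps. In Section~\ref{sec:Groups} we describe $G$ through its commutators and the single power map $g\mapsto g^{|\ZZ(G)|}$. This takes the place of the classification by Leong \cite{Leo74, Leo79}. In Section~\ref{sec:Odd} we observe that $FG$ determines how many central elements of $G$ are $p^t$-th powers. This invariant, whose proof takes a few lines, replaces the analysis of the Jennings series in \cite[Section 3]{GLM24} for all primes at once, and it finishes the proof for odd $p$. For $p=2$ one alternative remains, and Section~\ref{sec:Even} decides it by looking for a linear subspace of $FG$ on which the $|\ZZ(G)|$-th power map vanishes. Such a subspace yields a subspace of half dimension on the quadric and the cubic. The cubic forces it to be defined over $\F_2$, where the Arf invariant applies, whatever the field $F$ is.

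\begin{remark}
Several ideas are borrowed. The central decomposition behind symplectic bases is due to Brady, Bryce and Cossey \cite{BBC69}. The results of Section~\ref{sec:TheGroups} are a form of Leong's classification, of which a geometric treatment is also given in \cite{Bor09}. Lemma~\ref{lem:CentralPowers} is a variant of the conjugacy class counts of K\"ulshammer and of Parmenter and Polcino Milies, see \cite[p.~13]{HS06}. The use of the power map and the Arf invariant for $p=2$, and the two equations in Lemma~\ref{lem:Equations}, come from \cite[Sections 4 and 5]{GLM24}. We derive these equations anew, and no result of \cite{GLM24} or \cite{KS26} is used in the proof.
\end{remark}

\section{Notation and structure of the groups}\label{sec:Groups}

\subsection{Notation and classical facts}
We write $\ZZ(G)$ for the center and $G'$ for the derived subgroup of $G$, and $[g,h]=g^{-1}h^{-1}gh$. In a group of class $2$ commutators are multiplicative in each argument and $(gh)^n=g^nh^n[h,g]^{n(n-1)/2}$. For an abelian group $B$ we put $B^d=\{y^d : y\in B\}$.

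The augmentation of $FG$ is denoted by $\varepsilon$. Its kernel $I(G)$ is the radical of $FG$, so it is preserved by algebra isomorphisms. The span of the elements $\alpha\beta-\beta\alpha$ is denoted by $[FG,FG]$, and the ideal it generates is $I(G')FG$. An invariant of $G$ is \emph{determined} if it is shared by all groups $H$ with $FG\cong FH$. For example, $|G|=\dim FG$ is determined. We shall quote three classical facts.

\begin{itemize}
\item[(A)] For a finite $p$-group $G$, the isomorphism types of $\ZZ(G)$ and $G/G'\ZZ(G)$ are determined. See \cite[Lemma 14.2.7]{Pas77} and \cite[Section 2.1]{MS25}.
\item[(B)] If $d$ is a power of $p$, then $(\sum_g\alpha_gg)^d\equiv\sum_g\alpha_g^dg^d$ modulo $[FG,FG]$ for all $\alpha_g\in F$. See \cite[Lemma 2.3.1]{Pas77}.
\item[(C)] Let $b$ and $\tilde b$ be elements of a finite abelian $p$-group $B$ with the same height sequence, that is, $b^n\in B^d$ if and only if $\tilde b^n\in B^d$ for all powers $n$ and $d$ of $p$. Then an automorphism of $B$ maps $\tilde b$ to $b$. See \cite[Theorem 24]{Kap54} or \cite{DP11}.
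\end{itemize}

\subsection{The groups}\label{sec:TheGroups}
In this subsection $G$ is a finite $p$-group of class $2$ whose center $Z=\GEN{z}$ is cyclic of order $N$. If $p=2$, we denote by $\iota=z^{N/2}$ the involution of $Z$. For $g\in G$ the power $g^N$ is central, because $[g^N,h]=[g,h]^N=1$, and it depends only on $gZ$.

A \emph{symplectic basis} of $G$ consists of pairs $(a_1,b_1),\dots,(a_k,b_k)$ which together with $z$ generate $G$, such that elements of different pairs commute and
\[[a_i,b_i]=z^{N/q_i}\quad\text{for divisors } q_1\geq\dots\geq q_k>1 \text{ of } N.\]
To find one, put $q_1=|G'|$ and choose $a_1,b_1$ whose commutator is the generator $z^{N/q_1}$ of $G'$. Any element of $G$ can be multiplied by powers of $a_1$ and $b_1$ so as to centralize both. Hence $G=\GEN{a_1,b_1}C$, where $C$ is the centralizer of $\GEN{a_1,b_1}$, and $\ZZ(C)=Z$. Now repeat the process in $C$, unless $C=Z$.

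Given a symplectic basis, every element can be written as
\begin{equation}\label{eq:Element}
g=z^j\prod_{i=1}^k a_i^{x_i}b_i^{y_i},
\end{equation}
and $g$ is central exactly when $q_i$ divides $x_i$ and $y_i$ for all $i$. So $G/Z\cong\prod_iC_{q_i}\times C_{q_i}$, and the $q_i$ depend only on $G/Z$. Let $r$ be the number of indices with $q_i=N$ if $p=2$, and let $r=0$ if $p$ is odd. The element $[b_i,a_i]^{N(N-1)/2}$ equals $\iota$ for $i\leq r$ and is trivial for $i>r$. Therefore
\begin{equation}\label{eq:Power}
g^N=\prod_{i=1}^k(a_i^N)^{x_i}(b_i^N)^{y_i}\cdot\prod_{i=1}^r\iota^{x_iy_i}.
\end{equation}

\begin{lemma}\label{lem:Parameters}
The isomorphism type of $G$ depends only on $N$, the $q_i$, and the elements $a_i^N$ and $b_i^N$ written as powers of $z$.
\end{lemma}

\begin{proof}
If $a_i^{q_i}=z^e$, then $a_i^N=z^{eN/q_i}$ gives the residue of $e$ modulo $q_i$. Multiplying $a_i$ by a power of $z$ changes $e$ by an arbitrary multiple of $q_i$, so we may assume $0\leq e<q_i$. The same applies to $b_i$. These power relations, the relation $z^N=1$ and the commutator relations between $z$ and the basis define a group of order at most $N\prod_iq_i^2=|G|$. So they present $G$.
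\end{proof}

We call $G$ \emph{split} if it has a symplectic basis with $b_i^N=1$ for all $i$.

\begin{lemma}\label{lem:NonSplit}
If $G$ is not split, then $p=2$, $r\geq1$, and $G$ has a symplectic basis with
\[a_1^N=b_1^N=\iota\qand a_i^N=b_i^N=1\ \text{ for } i>1.\]
\end{lemma}

\begin{proof}
Call the $i$-th pair of a symplectic basis \emph{good} if $b_i^N=1$, and \emph{bad} if $i\leq r$ and $a_i^N=b_i^N=\iota$. Each pair can be made good or bad. Indeed, after replacing $(a_i,b_i)$ by $(b_i,a_i^{-1})$ if necessary, we have $b_i^N\in\GEN{a_i^N}$. We may also replace $b_i$ by $a_i^xb_i$, whose $N$-th power is $(a_i^N)^xb_i^N$ for $i>r$ and $(a_i^N\iota)^xb_i^N$ for $i\leq r$. A suitable $x$ makes this trivial if $i>r$ or if $a_i^N$ has order at least $4$. In the remaining case the pair is already good or bad.

Take a basis of good and bad pairs with as few bad pairs as possible. If a good pair has $i\leq r$ and $a_i^N=\iota$, replace $a_i$ by $a_ib_i$, whose $N$-th power is trivial. Since $G$ is not split, there is a bad pair. So $p=2$ and $r\geq 1$, and we may assume that the first pair is bad.

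Suppose that $a_j^N\neq1$ for some $j>1$. Choose a power $s$ of $2$ with $(a_j^N)^s=\iota$, put $t=sN/q_j$, and replace $b_1$ and $b_j$ by
\[b_1'=a_j^sb_1\qand b_j'=a_1^tb_j.\]
As $[b_1',b_j']=z^{sN/q_j}z^{-t}=1$, we get another symplectic basis. Its first pair is good, and $(b_j')^N=\iota^tb_j^N$. If $t$ is even, the $j$-th pair keeps its kind. If $t$ is odd, then $j\leq r$ and $a_j^N=\iota$, so the $j$-th pair was bad and has become good. Both cases contradict minimality. Hence for $j>1$ we have $a_j^N=1$, so that the $j$-th pair is good and $b_j^N=1$ too.
\end{proof}

For a power $d$ of $p$, let $S_d(G)=\ZZ(G)\cap\{g^d : g\in G\}$ be the set of central elements which are $d$-th powers. We stress that these are actual powers, not products of powers.

\begin{lemma}\label{lem:Split}
Among split groups, the isomorphism type of $G$ depends only on $N$, the isomorphism type of $G/Z$, and the numbers $|S_d(G)|$.
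\end{lemma}

\begin{proof}
Take a symplectic basis with all $b_i^N=1$. If $r\geq1$ we may assume $a_1^N\neq1$, replacing $a_1$ by $a_1b_1$ otherwise. Write $G/Z=L\times B$, where $L$ and $B$ are generated by the images of the $a_i$ and the $b_i$, respectively. Commutation is a perfect pairing $L\times B\to Z$. The $N$-th power map to $Z$ is trivial on $B$ and a homomorphism on $L$. So there is $b\in B$ with
\[x^N=[x,b]\quad\text{for all }x\in L.\]

Let $d$ divide $N$. The set $S_d(G)$ is closed under taking powers, so it is a subgroup of the cyclic $p$-group $Z$, and it contains $Z^d$. Raising its elements to the power $N/d$ therefore gives a subgroup
\[P_d=\{g^N : g\in G,\ g^d\in Z\}\quad\text{of order } |S_d(G)|\,d/N.\]
We claim that $P_d=[L_d,b]$, where $L_d$ consists of the elements of $L$ of order dividing $d$. This follows from \eqref{eq:Power} once we account for the factors $\iota^{x_iy_i}$. If $g^d\in Z$ and one of them is non-trivial, then $x_i$ is odd and $q_i=N$, which forces $d=N$. But then $\iota\in\GEN{a_1^N}\leq[L_d,b]$, and the claim holds. The annihilator of $L_d$ in $B$ is $B^d$ and $P_d$ is cyclic, so $|P_d|$ is the order of $b$ modulo $B^d$. As $B^N=1$, the numbers $|S_d(G)|$ thus give the height sequence of $b$.

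Now let $\tilde G$ be a split group with the same invariants. Mark the corresponding objects with a tilde, and identify $\tilde z$ with $z$. We have $\tilde B\cong B\cong\prod_iC_{q_i}$, so by (C) there is an isomorphism $\theta:\tilde B\to B$ with $\theta(\tilde b)=b$. By duality there is an isomorphism $\eta:\tilde L\to L$ with $[\eta(x),\theta(y)]=[x,y]$, and then $\eta(x)^N=[\eta(x),\theta(\tilde b)]=x^N$. Hence $\eta$ and $\theta$ carry the symplectic basis of $\tilde G$, modulo the centers, to a symplectic basis of $G$ with the same $N$-th powers. By Lemma~\ref{lem:Parameters} we get $\tilde G\cong G$.
\end{proof}

\section{Proof of Theorem~\ref{th:Main}: central powers and the groups of odd order}\label{sec:Odd}

\begin{lemma}\label{lem:CentralPowers}
For every finite $p$-group $G$ and every power $d$ of $p$, the number $|S_d(G)|$ is determined.
\end{lemma}

\begin{proof}
The space $FG/[FG,FG]$ has a basis consisting of the images of representatives of the conjugacy classes of $G$. By (B), the images of all $\alpha^d$ with $\alpha\in FG$ span the same subspace as the classes of $d$-th powers in $G$. The sum of a conjugacy class $K$ maps to $|K|$ times a basis vector, which is zero unless $|K|=1$. So the image of the center of $FG$ is spanned by the central classes. Both subspaces are defined by the algebra alone, and their intersection has dimension $|S_d(G)|$.
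\end{proof}

\begin{corollary}\label{cor:SameKind}
Let $G$ and $H$ be as in Theorem~\ref{th:Main}. Then $H$ has class $2$, $\ZZ(H)\cong\ZZ(G)$ and $H/\ZZ(H)\cong G/\ZZ(G)$. If $G$ and $H$ are both split or both not split, then $G\cong H$. In particular, Theorem~\ref{th:Main} holds for odd $p$.
\end{corollary}

\begin{proof}
By (A) we have $\ZZ(H)\cong\ZZ(G)$ and $H/H'\ZZ(H)\cong G/\ZZ(G)$. Since $|H|=|G|$, comparing orders gives $H'\leq\ZZ(H)$, and the first assertion follows. For split groups apply Lemmas~\ref{lem:Split} and~\ref{lem:CentralPowers}, and for groups which are not split apply Lemmas~\ref{lem:NonSplit} and~\ref{lem:Parameters}. If $p$ is odd, both groups are split by Lemma~\ref{lem:NonSplit}.
\end{proof}

\section{The groups of even order over arbitrary fields}\label{sec:Even}

It remains to show that, for $p=2$, a group which is not split cannot have the same group algebra as a split one. Let $F$ have characteristic $2$, let $G$ be a group with a basis as in Lemma~\ref{lem:NonSplit}, and set
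\[m=N/2\qand u=z+1.\]
Since $q_1=N$, we have $G'=Z$, and $uFG$ is the ideal generated by $[FG,FG]$.

For $g$ as in \eqref{eq:Element}, let $\bar g\in V=\F_2^{2r}$ be the reduction of $(x_1,y_1,\dots,x_r,y_r)$ modulo $2$. This defines an epimorphism $G\to V$ with kernel $\{g : g^m\in Z\}$. Put
\[J(G)=\{\alpha\in FG : \alpha^m\in uFG\}.\]
In the commutative algebra $FG/uFG=F[G/Z]$ the $m$-th power map is additive, and $g^mZ=h^mZ$ if and only if $\bar g=\bar h$. Hence $J(G)$ is the kernel of the map $FG\to F[V]$ onto the group algebra of $V$. As $I(V)/I(V)^2\cong F\otimes V$, the linear map
\[\rho:FG\to F^{2r},\qquad \sum_g\alpha_gg\mapsto\sum_g\alpha_g\bar g\]
satisfies
\begin{equation}\label{eq:Kernel}
I(G)\cap\ker\rho=I(G)^2+J(G).
\end{equation}
So far we have used only that $r\geq 1$.

Consider on $F^{2r}$ the quadratic form
\[Q=x_1^2+y_1^2+\sum_{i=1}^rx_iy_i\]
and its polar form $\omega(v,w)=Q(v+w)+Q(v)+Q(w)$, which is alternating and non-degenerate. Both take values in $\F_2$ on $V$. By \eqref{eq:Power} and the commutator relations,
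\begin{equation}\label{eq:Forms}
g^N=\iota^{Q(\bar g)}=1+Q(\bar g)u^m\qand [g,h]\equiv1+\omega(\bar g,\bar h)u \mod u^2FG.
\end{equation}
We write $v^\sigma$ for the vector obtained by squaring the coordinates of $v\in F^{2r}$.

\begin{lemma}\label{lem:Equations}
If $\alpha\in FG$ satisfies $\alpha^N=0$, then $v=\rho(\alpha)$ satisfies $Q(v)=0$ and $\omega(v,v^\sigma)=0$.
\end{lemma}

\begin{proof}
Write $\alpha=\sum_g\alpha_gg$, fix a total order on $G$, and put
\[s_n=\sum_g\alpha_g^ng^n,\qquad \beta=\sum_{g<h}\alpha_g\alpha_h\,\omega(\bar g,\bar h)\,gh,\qquad c=\sum_g\alpha_g^2Q(\bar g)\in F.\]
We claim that for every power $n$ of $2$
\begin{equation}\label{eq:Squaring}
\alpha^{2n}\equiv s_{2n}+u^n\beta^n\mod u^{n+1}FG.
\end{equation}
For $n=1$ this follows from $gh+hg=gh(1+[h,g])$ and \eqref{eq:Forms}. Assume that $\alpha^{2n}=s_{2n}+u^n\gamma$ with $\gamma\equiv\beta^n$ modulo $uFG$. The commutators $[g^{2n},h]$ and $[g^{2n},h^{2n}]$ are powers of $z^{2n}=1+u^{2n}$ and $z^{4n^2}=1+u^{4n^2}$, respectively. So $s_{2n}$ is central modulo $u^{2n}FG$, and $s_{2n}^2\equiv s_{4n}$ modulo $u^{4n^2}FG$. Squaring gives $\alpha^{4n}\equiv s_{4n}+u^{2n}\gamma^2$ modulo $u^{2n+1}FG$, which proves the claim by induction.

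Since $\alpha^N=0$, we have $\sum_g\alpha_g^N=0$, and so $s_N=u^mc^m$ by \eqref{eq:Forms}. Thus \eqref{eq:Squaring} with $n=m$ says that $u^m(c+\beta)^m\in u^{m+1}FG$. Now $FG$ is free over $FZ\cong F[X]/(X^N)$ and $m<N$, so $(c+\beta)^m\in uFG$. This means that $c+\beta\in J(G)$, whence both $\varepsilon$ and $\rho$ vanish on $c+\beta$. Explicitly,
\begin{align*}
0&=\varepsilon(c+\beta)=\sum_g\alpha_g^2Q(\bar g)+\sum_{g<h}\alpha_g\alpha_h\,\omega(\bar g,\bar h)=Q(v),\\
0&=\rho(c+\beta)=\sum_{g<h}\alpha_g\alpha_h\,\omega(\bar g,\bar h)(\bar g+\bar h)=\sum_g\alpha_g\,\omega(\bar g,v)\,\bar g.
\end{align*}
Pair the last vector with $v$. As $\bar g$ has its coordinates in $\F_2$, we obtain
\[0=\sum_g\alpha_g\,\omega(\bar g,v)^2=\sum_g\alpha_g\,\omega(\bar g,v^\sigma)=\omega(v,v^\sigma).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:Descent}
If $F\neq\F_2$, there is no subspace $W\subseteq F^{2r}$ of dimension $r$ such that $Q(w)=\omega(w,w^\sigma)=0$ for all $w\in W$.
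\end{lemma}

\begin{proof}
Suppose that $W$ is such a subspace. Then $\omega$ vanishes on $W\times W$, so $W=W^\perp$ by dimension. For $w,w'\in W$ and $\lambda\in F$, the second equation applied to $w+\lambda w'$ gives
\[\lambda\,\omega(w',w^\sigma)+\lambda^2\,\omega(w,(w')^\sigma)=0.\]
Taking two different non-zero values of $\lambda$, we find $\omega(w',w^\sigma)=0$. Hence $w^\sigma\in W^\perp=W$ for all $w\in W$.

Let $w$ belong to the reduced echelon basis of $W$. Then $w$ and $w^\sigma$ are vectors of $W$ with the same entries in the pivot positions, so $w=w^\sigma$ and $w\in V$. Thus $Q$ vanishes on an $r$-dimensional subspace of $V=\F_2^{2r}$.

Recall that the Arf invariant $\sum_iQ(e_i)Q(f_i)\in\F_2$ is the same for all symplectic bases $e_1,f_1,\dots,e_r,f_r$ of $(V,\omega)$ \cite{Arf41}. It is $0$ if we choose the $e_i$ in the subspace just found, and it is $1$ for the standard basis. This is a contradiction.
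\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
By Corollary~\ref{cor:SameKind} and symmetry, we only have to exclude an isomorphism $\phi:FH\to FG$ where $p=2$, the group $H$ is split and $G$ is not. Extending scalars, we may assume $F\neq\F_2$. The numbers $N$ and $r$ are the same for both groups. Take a symplectic basis of $H$ with all $b_i^N=1$, and use it to define $\rho_H$ and $J(H)$ as above. The isomorphism $\phi$ preserves the radical and the ideal generated by the Lie commutators, so it maps $I(H)^2+J(H)$ onto $I(G)^2+J(G)$.

Let $U\subseteq I(H)$ be the span of $b_1-1,\dots,b_r-1$. The $b_i$ commute, so $\alpha^N=0$ for all $\alpha\in U$. The map $\rho_H$ sends the $b_i-1$ to distinct standard basis vectors, so it is injective on $U$. By \eqref{eq:Kernel}, applied to both groups, $\rho\circ\phi$ is injective on $U$ as well. Hence $W=\rho(\phi(U))$ has dimension $r$. By Lemma~\ref{lem:Equations} all $w\in W$ satisfy $Q(w)=\omega(w,w^\sigma)=0$, contrary to Lemma~\ref{lem:Descent}.
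\end{proof}

\begin{remark}
In the notation of \cite[Section 5]{GLM24} one has $Q=g_r$ and $\omega(v,v^\sigma)=h_r(v)$, while $f_r=\sum_ix_iy_i$. The common zeros of $f_r$ and $h_r$ include the $r$-dimensional subspace $x_1=\dots=x_r=0$. So by Lemma~\ref{lem:Descent}, for $F\neq\F_2$ no linear bijection carries them to the common zeros of $g_r$ and $h_r$. This answers \cite[Problem 5.6]{GLM24}, which for finite $F$ was settled in \cite{KS26}.
\end{remark}

\end{document}
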